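# Exponentially small gaps at bifurcations of families of 1D-tori in 4D symplectic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a family of 1D-tori of a 4D symplectic map crosses a resonance, new families appear. Onken, Lange, Ketzmerick, and Bäcker described these bifurcations numerically and conjectured that the gaps in the new families are exponentially small near the bifurcation. We prove this for analytic maps with a reducible Diophantine torus at the resonance, under explicit generic conditions and without a perturbation parameter. For resonances of normal order at least three, the missing actions within distance $\delta$ have measure at most $\exp(-c\delta^{-1/(\tau+1)})$, where $\tau$ is the Diophantine exponent. The exponent $1/(\tau+1)$ cannot be improved in general. The proof rests on a reduction that needs no nondegeneracy condition: the nonresonant equilibria of a planar Hamiltonian give invariant tori of the map, with exact actions, frequencies, and normal exponents. We also derive a sum rule that corrects the observed relation $2\pi\nu_{\rm N}\approx\lambda_{\rm N}$ between elliptic and hyperbolic tori.

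> **In a 4D map the invariant circles that organize regular motion form families interrupted by infinitely many resonances. Their bifurcations nevertheless look like those of equilibria in the plane. Here this resemblance is turned into a theorem. It shows which circles exist, how little of each branch is lost, and how the stability of a hyperbolic circle follows from that of its elliptic neighbors.**

## I. Introduction

Symplectic maps arise as Poincaré maps of Hamiltonian systems. In two dimensions their generic bifurcations are classified by the order of the resonance [1]. In four dimensions a corresponding role is played by one-parameter Cantor families of 1D-tori. An elliptic 1D-torus has a longitudinal frequency $\nu_{\rm L}$ and a normal frequency $\nu_{\rm N}$, and its family bifurcates where

$$m_{\rm L}\nu_{\rm L}+m_{\rm N}\nu_{\rm N}=n .$$

Onken, Lange, Ketzmerick, and Bäcker [2] computed these bifurcations for coupled standard maps far from integrability. They found branches for $|m_{\rm N}|\ge3$, gaps for $|m_{\rm N}|=2$, and bends for $|m_{\rm N}|=1$. This supports the conjecture that the results of Broer et al. [3] for quasi-periodically forced oscillators extend to fully coupled systems. They also conjectured that the gaps in the new families become exponentially small near the main family. Finally, they observed that the Lyapunov exponent $\lambda_{\rm N}$ of a new hyperbolic torus is close to $2\pi\nu_{\rm N}$ of its elliptic partner.

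Several rigorous results are close to these questions. Jorba and Villanueva [4] proved exponentially small gaps around a *nonresonant* lower-dimensional torus. Hanßmann, and Broer, Hanßmann, and You, proved that suitably unfolded parabolic and umbilical tori of integrable systems persist on Cantor sets [5]. This includes the local pictures for $|m_{\rm N}|=1,2$; see [6] for a recent survey. Tori have been obtained as critical points of a potential in the non-twist problem [7] and in the break-up of resonant Lagrangian tori [8,9]. In particular, Tong, Qin, and Li [9] realize formal Puiseux branches by tori of fixed frequency, outside an exponentially small set of values of a perturbation parameter. In the problem of [2] there is no such parameter. The frequency varies along the branch, and the branch ends on a normally degenerate torus.

The purpose of this paper is to settle the three questions near a Diophantine resonant torus.

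1. Theorem 1 reduces the construction of 1D-tori to finding equilibria of a planar Hamiltonian. It assumes no twist, finite order of degeneracy, or versal unfolding.
2. Theorem 2 shows that every regular branch of the normal form is realized with exponentially small gaps. Proposition 4 shows that the exponent is optimal.
3. Theorem 3 relates the normal exponents of all families that meet at the bifurcation.

Section II introduces the setting and the reduction. Section III proves the gap estimate and goes through the values of $|m_{\rm N}|$. Section IV treats the sum rule and optimality, and Sec. V concludes. Appendices A–C contain the averaging, the KAM iteration, and the example for optimality.

## II. Dynamics near a resonant 1D-torus

Let $f$ be a real analytic 4D symplectic map. Let $m_{\rm L},m_{\rm N},n$ have no common divisor, with signs chosen so that $m=m_{\rm N}\ge1$. We write $z=x+\mathrm iy=\sqrt{2\rho}\,e^{\mathrm i\varphi}$ and denote by $R$ the rotation of $z$ by $2\pi/m$.

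We call an invariant circle $\mathcal T_*$ a *resonant torus* if it has two properties.

(i) Near $\mathcal T_*=\{J=0,z=0\}$ there are analytic coordinates with symplectic form $d\theta\wedge dJ+dx\wedge dy$, where $(\theta,J,z)$ is identified with $(\theta+1,J,R^{m_{\rm L}}z)$, and

$$\theta'=\theta+\omega+O(|J|+|z|),\qquad z'=R^n(x+by+\mathrm iy)+O(|J|+|z|^2). \tag{1}$$

Here $b$ is a constant, with $b=0$ if $m\ge3$.

(ii) For some $c_0>0$ and $\tau\ge1$,

$$|k\omega+l|\ge c_0|k|^{-\tau}\qquad(k,l\in\mathbb Z,\ k\ne0). \tag{2}$$

Condition (i) is reducibility in a co-rotating frame. Indeed, let $(\theta,I,w)$ be Floquet coordinates of an elliptic torus with $\nu_{\rm L}=\omega$ that lies on the resonance. Then $z=e^{2\pi\mathrm im_{\rm L}\theta/m}w$ and $J=I+\pi m_{\rm L}|w|^2/m$ give (1) with $b=0$. For $m\le2$ the constant $b$ allows the Jordan block that occurs at a change of stability.

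By the *action* of a nearby 1D-torus we mean $\oint p\,dq$ per turn in $\theta$, minus its value on $\mathcal T_*$.

Give $z$ degree one and $J$ degree two. The usual normalization, recalled in Appendix A, produces an $R$-invariant formal series

$$\mathcal N(J,z)=\omega J+\tfrac12by^2+(\text{terms of degree}\ge3).$$

Let $\mathcal N_\Lambda$ be its truncation at degree $\Lambda$, and let $\Phi_\Lambda$ be the analytic change of coordinates that normalizes up to this degree. We write $\xi=(J,z)$ and work on

$$\mathcal B_\delta=\{|J|\le\delta,\ (x/\delta^{a})^2+(y/\delta^{a'})^2\le1\},$$

with the following exponents. On $\mathcal B_\delta$ the slow motion has rate $O(\delta^\kappa)$.

| $m$ | $a$ | $a'$ | $\kappa$ |
|---|---|---|---|
| $1$ | $1/2$ | $3/4$ | $1/4$ |
| $2$ | $1/2$ | $1$ | $1/2$ |
| $3$ | $1$ | $1$ | $1$ |
| $\ge4$ | $1/2$ | $1/2$ | $1$ |

**Theorem 1 (reduction).** *Let $\mathcal T_*$ be a resonant torus. Fix integers $p\ge2$, $L\ge1$, and $\Lambda\ge2(L+p+4)$. There are $\ell\in\mathbb N$ and $c>0$ such that the following holds for all small $\delta$, with*

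$$\gamma=\exp\big(-c\,\delta^{-\kappa/(\tau+1)}\big).$$

*Near $\mathbb R\times\mathcal B_\delta$ there are an exact symplectic change of coordinates $\Phi$ and an $R$-invariant function $h(J,z)$ with*

$$\|h-\mathcal N_\Lambda\|_{C^p}+\|\Phi-\Phi_\Lambda\|_{C^p}\le\delta^L. \tag{3}$$

*Let $\xi\in\mathcal B_\delta$ satisfy $\partial_zh(\xi)=0$. Put $\nu=\partial_Jh(\xi)$ and $D=\det\partial_z^2h(\xi)$, and suppose that*

$$\Big|\frac{2\pi}{m}(k\nu+l)+j\sqrt D\Big|\ge\frac{\gamma}{(1+|k|)^6} \tag{4}$$

*for all integers with $(k,l)\ne(0,0)$ and $|j|\le\ell$. Then $\Phi(\cdot,\xi)$ is analytic, and along $\mathbb R\times\{\xi\}$ the map $\Phi^{-1}\circ f\circ\Phi$ agrees to first order with $R^n$ composed with the time-one map of $h$.*

The proof is given in Appendices A and B.

Thus $\xi$ and its rotated copies give a 1D-torus of $f$ with action exactly $J$ and longitudinal frequency exactly $\nu$. For $z\neq0$ it has $\gcd(m_{\rm L},m)$ loops, which $f$ permutes cyclically. In the co-rotating frame its normal behavior is

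$$2\pi\nu_{\rm N}=\sqrt D\quad(D>0),\qquad\lambda_{\rm N}=\sqrt{-D}\quad(D<0).$$

Degenerate equilibria, with $D=0$, are included. For $D\le0$ condition (4) restricts only $\nu$.

The proof still applies if the Hamiltonian that generates $f$ is changed by $O(\delta^\Lambda)$ in the analytic norm. The description therefore survives small perturbations that destroy $\mathcal T_*$ itself.

## III. Bifurcations of the families

A *branch* is a real formal series $z(J)$ in a fractional power of $|J|$, on one side of $J=0$, with $z(0)=0$ and $\partial_z\mathcal N(J,z(J))=0$. It determines the series

$$\nu(J)=\partial_J\mathcal N(J,z(J)),\qquad D(J)=\det\partial_z^2\mathcal N(J,z(J)).$$

We call the branch *regular* if neither $\nu-\omega$ nor $D$ is the zero series. Let $r\le1$ be the largest number with $x=O(|J|^{ar})$ and $y=O(|J|^{a'r})$. In all generic cases below, $r=1$.

**Theorem 2 (exponentially small gaps).** *For every regular branch and every $L$, the map $f$ has a family of analytic 1D-tori with these properties.*

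*(a) A torus of action $J$ has longitudinal frequency $\nu(J)$, normal determinant $D(J)$, and, in the coordinates $\Phi_\Lambda$ for a suitable $\Lambda$, position $(J,z(J))$. All three statements hold up to $O(|J|^L)$. The sign of the leading coefficient of $D$ decides whether the family is elliptic or hyperbolic.*

*(b) For some $c>0$ and all small $\delta$, the actions with $|J|<\delta$ on the side of the branch that are not attained have measure at most*

$$\exp\big(-c\,\delta^{-r\kappa/(\tau+1)}\big). \tag{5}$$

*The same bound holds for the missing longitudinal frequencies in the corresponding range.*

*Proof.* We may take $L$ large. Let the leading terms of $\nu-\omega$ and $D$ have orders $|J|^v$ and $|J|^{2u}$. Both $u$ and $v$ are positive.

Consider the interval $\delta/4\le|J|\le\delta$. Apply Theorem 1 with $p=4$ on $\mathcal B_{C\delta^r}$, with an accuracy in (3) much higher than $\delta^L$. On a long truncation of $z(J)$, the gradient $\partial_zh$ is then smaller than any prescribed power of $\delta$, while $(\partial_z^2h)^{-1}=O(\delta^{-2u})$. The implicit function theorem gives a curve of equilibria of $h$. Each implicit differentiation costs only a fixed power of $\delta$. Hence the position, frequency, and determinant along this curve agree with the formal series up to $O(\delta^L)$, together with their first two derivatives. In particular $\nu$ is monotone, and we use it as the parameter.

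It remains to estimate where (4) fails. Let $F(\nu)$ be the expression inside the modulus, and let $\eta=\gamma(1+|k|)^{-6}$. For $k=0$ the condition holds because $D$ is small. Let $k\ne0$.

- If $j=0$ or $D<0$, then $|F|\ge2\pi|k\nu+l|/m$. So $|F|<\eta$ on a set of length $O(\eta)$.
- If $D>0$ and $u\ge v$, then $d\sqrt D/d\nu$ is bounded. Hence $|F'|\ge1$ for $|k|\ge k_0$, with $k_0$ independent of $\delta$, and the excluded length is $O(\eta)$. For $|k|<k_0$ nothing is excluded when $\delta$ is small, since $F$ is close to $2\pi(k\omega+l)/m\ne0$.
- If $D>0$, $u<v$, and $j\ne0$, then $\sqrt D$ behaves like $|\nu-\omega|^{u/v}$, with two derivatives. Hence $|F''|\ge1$, and the excluded length is $O(\sqrt\eta)$.

For each $k$ only $O(|k|)$ pairs $(l,j)$ contribute. The excluded frequencies therefore have measure at most

$$C\sqrt\gamma\sum_{k\ne0}|k|^{-2}.$$

Passing to actions multiplies this by a power of $\delta$, which is absorbed by decreasing $c$. Every remaining equilibrium gives a torus by Theorem 1.

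Finally, collect these tori for $\delta=2^{-i}$ with $i$ large. Consecutive intervals overlap both in action and in frequency. Summing the excluded measures gives (5). ∎

We now list the generic branches. Their leading terms are those of the classical planar normal forms [1,3]. In each case one rescales by the indicated powers of $|J|$ and divides the equilibrium equations by their leading powers. The limiting solutions are nondegenerate, so the formal implicit function theorem extends them to branches. The sign $\simeq$ denotes equality of leading terms.

### A. Branches: $|m_{\rm N}|\ge4$

For $m\ge3$, after a rotation of $z$,

$$\mathcal N=\omega J+\tfrac12\alpha J^2+\beta J\rho+\tfrac12g\rho^2+B\rho^{m/2}\cos m\varphi+\dots \tag{6}$$

The omitted terms have degree at least six if they are independent of $\varphi$, and degree above $m$ otherwise. Assume $\alpha\beta\ne0$ and $B>0$. The main family is $z=0$, with $\nu-\omega\simeq\alpha J$ and determinant $D_0\simeq\beta^2J^2$.

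Put $g_\pm=g$ for $m\ge5$ and $g_\pm=g\pm2B$ for $m=4$. Assume $g_\pm\ne0$ and $\alpha g_\pm\ne\beta^2$. Up to the rotation $R$ there are two further branches, with $\cos m\varphi\simeq\pm1$ and

$$\rho_\pm\simeq-\frac{\beta J}{g_\pm},\qquad\nu_\pm-\omega\simeq\Big(\alpha-\frac{\beta^2}{g_\pm}\Big)J,\qquad D_\pm\simeq\mp m^2Bg_\pm\rho_\pm^{m/2}. \tag{7}$$

Both are regular. For $m\ge5$, and for $m=4$ with $|g|>2B$, one elliptic and one hyperbolic family emerge on the same side. For $m=4$ with $|g|<2B$ there is one hyperbolic family on each side.

The distance from the main family is of order $|J|^{1/2}$. Within distance $\varrho$ the gaps thus have total measure at most $\exp(-c\varrho^{-2/(\tau+1)})$, as conjectured in [2].

### B. Branches: $|m_{\rm N}|=3$

Here (6) with $\alpha\beta B\ne0$ has the main family and, on each side of $J=0$, a branch with

$$\sqrt\rho\simeq\frac{2|\beta J|}{3B},\qquad\cos3\varphi\simeq-\operatorname{sign}(\beta J),\qquad\nu-\omega\simeq\alpha J,\qquad D\simeq-3\beta^2J^2.$$

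This is the hyperbolic family that passes through the main family. Its gaps obey (5) with $r\kappa=1$. The accompanying saddle-node seen in [2] takes place on a different torus and is not part of this local statement.

### C. Gaps: $|m_{\rm N}|=2$

At an end of the hyperbolic segment of the main family,

$$\mathcal N=\omega J+\tfrac12by^2+\tfrac12\alpha J^2+\tfrac12\beta Jx^2+\tfrac18gx^4+\dots$$

Assume $b\alpha\beta g\ne0$ and $\alpha g\ne\beta^2$. The main family has $\nu-\omega\simeq\alpha J$ and $D_0\simeq b\beta J$, so it changes stability. The new family has

$$x^2\simeq-2\beta J/g,\qquad y=O(|J|^{3/2}),\qquad\nu-\omega\simeq(\alpha-\beta^2/g)J,\qquad D\simeq-2b\beta J.$$

Its stability is opposite to that of the main family at the same action. Bound (5) holds with $r\kappa=1/2$.

### D. Bends: $|m_{\rm N}|=1$

At the saddle-node,

$$\mathcal N=\omega J+\tfrac12by^2+\beta Jx+\tfrac13gx^3+\dots$$

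For $b\beta g\ne0$ there are an elliptic and a hyperbolic family, with

$$x\simeq\pm\sqrt{-\beta J/g},\qquad y=O(J),\qquad\nu-\omega\simeq\beta x,\qquad D\simeq2bgx.$$

Bound (5) holds with $r\kappa=1/4$. The two families lie on the same side in action but on opposite sides in frequency. In the coupled system the bifurcation parameter is therefore the action, and here it cannot be replaced by $\nu_{\rm L}$.

## IV. Properties of the bifurcated families

### A. Normal frequencies and Lyapunov exponents

All determinants $D$ tend to zero at the bifurcation. In a weighted sum of their inverses, however, every divergent order cancels.

**Theorem 3 (sum rule).** *Assume the generic conditions of Sec. III, with $|g|>2B$ if $m=4$, and take $L$ large in Theorem 2. On a side of $J=0$ where the new families exist, consider one torus from each family, all with the same action $J$. Such tori exist outside a set of actions obeying (5). Then*

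$$\sum_i\frac{n_i}{D_i}=O(1)\qquad(J\to0),$$

*where $n_i=1$ for the family $z=0$ and $n_i=m$ for every other family.*

*Proof.* The determinants of the tori agree to arbitrarily high order with those of the equilibria of $\mathcal N_\Lambda$, for large $L$ and $\Lambda$. So it suffices to treat the polynomial $\mathcal N_\Lambda$.

We first find the multiplicity of $z=0$ as a complex critical point of $\mathcal N_\Lambda(0,\cdot)$. For $m=1,2,3$ the singularity is of type $A_2,A_3,D_4$, with multiplicity $2,3,4$.

For $m\ge4$ use $z$ and $\bar z$ as independent variables. The Newton polygon passes through $(m,0)$, $(2,2)$, and $(0,m)$. It is nondegenerate: for $m\ge5$ each edge carries a binomial, and for $m=4$ the quartic $Bz^4+gz^2\bar z^2+B\bar z^4$ has distinct roots. By Kouchnirenko's formula [10], the multiplicity is twice the area under the polygon, minus the two intercepts, plus one. This gives $4m-2m+1=2m+1$.

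In each case the real equilibria of Sec. III exhaust this number. They are therefore all the complex critical points near zero. By the continuity principle for local residues [11, Ch. 5],

$$\sum_i\frac{n_i}{D_i}=\frac1{(2\pi\mathrm i)^2}\int_\Gamma\frac{dx\wedge dy}{\partial_x\mathcal N_\Lambda\,\partial_y\mathcal N_\Lambda}.$$

Here $\Gamma$ is a fixed small cycle on which the two derivatives, taken at $J=0$, have constant nonzero modulus. The right side is holomorphic near $J=0$, and hence bounded. ∎

For $m\ge4$ the rule reads

$$\frac1{\lambda_{\rm N}^2}-\frac1{(2\pi\nu_{\rm N})^2}=\frac{m}{4\pi^2\,(m_{\rm L}\nu_{\rm L}^0+m_{\rm N}\nu_{\rm N}^0-n)^2}+O(1), \tag{8}$$

where $\nu^0_{\rm L},\nu^0_{\rm N}$ are the frequencies of the main family at the same action. No normal form coefficient appears. Up to the bounded term, the Lyapunov exponent follows from frequencies of elliptic tori alone.

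For $m\ge5$, Eqs. (7) and (8) give

$$\frac{\lambda_{\rm N}}{2\pi\nu_{\rm N}}=1-\frac{mB}{2|g|}\rho^{(m-4)/2}+o\big(\rho^{(m-4)/2}\big). \tag{9}$$

The limit one was derived from the truncated normal form in [2]. Equation (9) establishes it for the actual tori and gives the first correction. For $m=4$ the relation fails even in the limit, since (7) gives

$$\frac{\lambda_{\rm N}^2}{(2\pi\nu_{\rm N})^2}\longrightarrow\frac{|g|-2B}{|g|+2B}<1 .$$

In [2] the tori are paired by frequency. To compare, let $m\ge5$ and $\Delta=\alpha g-\beta^2$. The values of $\mathcal N$ on the two branches differ by $2B\rho^{m/2}$ to leading order, and their $J$-derivatives are $\nu_\pm$. At equal frequency this gives

$$J_+-J_-\simeq-\frac{mgB\rho^{m/2}}{\Delta J}.$$

So the actions agree up to a relative error of order $|J|^{(m-4)/2}$. Since $|D_\pm|$ is proportional to $|J|^{m/2}$ to leading order, (9) remains valid for this pairing with its correction multiplied by $1+m\beta^2/(2\Delta)$.

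### B. Optimality of the gap estimate

Let $\tau(\omega)$ be the infimum of the exponents allowed in (2). For $m\ge3$, Theorem 2 bounds the generic gaps by $\exp(-\delta^{-e})$ for every $e<1/(1+\tau(\omega))$. This threshold cannot be raised.

**Proposition 4.** *Let $\omega$ be Diophantine, and take any resonance with even $m\ge6$. There are an analytic map satisfying the conditions of Sec. III A and a sequence $\delta_i\to0$ with the following property. For every $e>1/(1+\tau(\omega))$ and all large $i$, the missing actions of the hyperbolic family with $|J|<\delta_i$ have outer measure at least $\exp(-\delta_i^{-e})$. This remains true if one counts all 1D-tori that wind around $\theta$ within a fixed sector about the branch.*

Appendix C proves this by embedding a twist map of Krikorian [12] into the hyperbolic branch.

## V. Summary and outlook

Near a Diophantine resonant torus of an analytic 4D map, the nonresonant equilibria of a planar Hamiltonian give 1D-tori together with their exact invariants. Every regular branch of the normal form is therefore present in the coupled system, with exponentially small gaps. In this setting we obtain the gap conjecture of [2] and the part of the conjecture of [3] that concerns 1D-tori. The relation $2\pi\nu_{\rm N}\approx\lambda_{\rm N}$ is the leading term of a sum rule for $|m_{\rm N}|\ge5$, and it fails for $|m_{\rm N}|=4$.

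The results are local, and the existence of the resonant torus is a hypothesis that we have not verified for the parameters used in [2]. We make no statement about $m_{\rm N}=0$, the surrounding 2D-tori, or the splitting of separatrices. Optimality is proved only for even $|m_{\rm N}|\ge6$, and the exponents for $|m_{\rm N}|\le2$ may not be sharp. Theorem 5 below holds in every dimension, so it could also be applied to junctions of resonance channels in higher-dimensional maps.

## Appendix A: Proof of Theorem 1

Hamiltonians may depend piecewise continuously on a time $t$. All norms include a supremum over $t$, and $C^p$ refers to the other variables. We write $\langle\cdot\rangle$ for the average over $\theta$ and $t$, and $T_K$ for truncation to the modes $e^{2\pi\mathrm ik\theta/m}$ with $|k|\le K$.

We repeatedly solve $\dot c+Sc=w$, with a constant matrix $S$, for $m$-periodic $c$. Fourier series in $t$ and the Cauchy–Schwarz inequality give

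$$\sup|c|\le C\Big(\sum_l\|(2\pi\mathrm il/m+S)^{-1}\|^2\Big)^{1/2}\sup|w|. \tag{A1}$$

The term $l=0$ is omitted when $w$ and $c$ have zero mean.

**Suspension.** Let $f_0^t$ be the flow of $H_0=\omega J+by^2/2$, and put $G=f_0^{-1}\circ R^{-n}\circ f$. This map fixes $\mathcal T_*$ pointwise, with $\partial z'/\partial z=1$ there. Symplecticity gives $J'=J+O(|\xi|^2)$.

Let $S_t(\theta,J,z)=(\theta,t^2J,tz)$. The symplectic maps $G_t=S_t^{-1}\circ G\circ S_t$ extend analytically to $t=0$. The limit is $(\theta,J+Q(\theta,z),z)$ with $Q$ quadratic in $z$. It is symplectic only if $Q=0$.

Hence $f_0^t\circ G_t$ joins the identity to $R^{-n}\circ f$. Each $G_t$ fixes $\mathcal T_*$ pointwise, with $\partial z'/\partial z=1$. The isotopy therefore has a single-valued Hamiltonian

$$H=H_0+(\text{terms of degree}\ge3),$$

analytic in $(\theta,\xi)$. We extend it to all $t$ so that

$$H(\theta+1,t,J,R^{m_{\rm L}}z)=H(\theta,t+1,J,R^{-n}z)=H(\theta,t,J,z). \tag{A2}$$

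It is $m$-periodic in $\theta$ and $t$. All steps below respect (A2). Averages are consequently invariant under $R^{m_{\rm L}}$ and $R^n$, and these rotations generate $R$.

**Normal form.** Let $H_j$ be the part of degree $j\ge3$. The equation

$$(\partial_t+\omega\partial_\theta+by\partial_x)\chi_j=H_j-\langle H_j\rangle$$

has a unique solution of zero mean on a slightly smaller strip in $\theta$. This follows from (2), (A1), and the nilpotency of $by\partial_x$. The time-one flow of $\chi_j$ replaces $H_j$ by its average and otherwise changes only higher degrees. This defines $\mathcal N$ and $\Phi_\Lambda$.

**Averaging.** This step follows Neishtadt and Pöschel [13]. Scale $(J,x,y)=(\delta\tilde J,\delta^a\tilde x,\delta^{a'}\tilde y)$. The vector field becomes $\partial_t+\omega\partial_\theta+V+W$, where $V$ comes from $\mathcal N_\Lambda-\omega J$ and $W$ from the remainder. Use the norms

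$$\|W\|_\sigma=\sum_k e^{2\pi|k|\sigma/m}\sup_{t,\,|\tilde\xi|<2+\sigma}|W_k|,$$

where $\tilde\xi$ is complex and $\sigma\le\sigma_0$, with $\sigma_0$ independent of $\delta$.

A monomial of size $\delta^e$ on $\mathcal B_\delta$ contributes $O(\delta^{e-1})$ to $\dot\theta$. If it contains $z$, it contributes $O(\delta^{e-a-a'})$ to the scaled $z$-component. In $\mathcal N_\Lambda-\omega J$ we have $e\ge3/2$ for $m=1$. For $m\ge2$, invariance under $R$ gives $e\ge2$, and for $m=3$ the monomials containing $z$ have $e\ge3$. Therefore

$$\|V\|\le C\delta^\kappa,\qquad\|W\|\le\delta^{\Lambda/2-2}.$$

Solve $(\partial_t+\omega\partial_\theta)Y=T_KW-\langle W\rangle$. By (2) and (A1), $\|Y\|_\sigma\le CK^\tau\|W\|_\sigma$. Cauchy's inequality gives

$$\|[Y,U]\|_{\sigma-\eta}\le C\eta^{-1}\|Y\|_\sigma\|U\|_\sigma,$$

so the Lie series converges when $\|Y\|_\sigma/\eta$ is small. Pulling back by the time-one flow of $Y$ replaces $V$ by $V+\langle W\rangle$, and $W$ by $W_+$ with

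$$\|W_+\|_{\sigma-\eta}\le\Big(e^{-2\pi K\eta/m}+C\eta^{-1}K^\tau\big(\|V\|_\sigma+\|W\|_\sigma\big)\Big)\|W\|_\sigma .$$

Choose $\eta=m/K$ and $K=c_1\delta^{-\kappa/(\tau+1)}$ with $c_1$ small. The factor is then at most $1/2$, and the step can be repeated $\lfloor\sigma_0K/(2m)\rfloor$ times.

All fields involved are Hamiltonian. After dropping a function of $t$ we obtain

$$H=h_0(\xi)+P(\theta,t,\xi),\qquad|P|\le e^{-c_2K}.$$

The total changes of the coordinates and of the averaged part are $O(K^\tau\delta^{\Lambda/2-2})$. In the unscaled $C^p$ norm they are $O(\delta^{\Lambda/2-3-p})$, which is $O(\delta^{L+1})$.

**Conclusion.** Apply Theorem 5 below with $\mathcal B=\mathcal B_\delta$, $\tau'=6$, and $\gamma^M=e^{-c_2K}$. The eigenvalues there are $\pm\mathrm i\sqrt D$, so (4) implies (B1).

The total transformation satisfies $\Phi_{t+1}=R^{-n}\Phi_tR^n$ by (A2). Hence $\Phi_0^{-1}\circ f\circ\Phi_0$ is $R^n$ composed with the time-one map of the transformed Hamiltonian. Theorem 1 follows with $\Phi=\Phi_0$. ∎

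## Appendix B: A KAM theorem without nondegeneracy

Let $\theta\in(\mathbb R/m\mathbb Z)^d$ and $\xi=(J,z)\in\mathbb R^d\times\mathbb R^{2d'}$. For a function $h(\xi)$ write

$$\nu=\partial_Jh,\qquad X=(\partial_yh,-\partial_xh),\qquad A=\partial_zX.$$

For a real set $G$, let $G(r)$ be its complex $r$-neighborhood.

**Theorem 5.** *Given $d,d',m$, an integer $p\ge2$, and $\sigma,\tau'>0$, there are $M,\ell,\gamma_0$ such that the following holds for $\gamma<\gamma_0$. Let $\mathcal B$ be a bounded real set. Let $h_0(\xi)$ and $P(\theta,t,\xi)$ be real analytic on $\{|\operatorname{Im}\theta|<\sigma\}\times\mathcal B(\gamma)$ and $m$-periodic in $t$, with $|h_0|\le1$ and $|P|\le\gamma^M$.*

*Then there are a function $h(\xi)$ and an $m$-periodic exact canonical transformation $\Phi_t$, which are $\gamma$-close in $C^p$ to $h_0$ and to the identity, with this property. Suppose that $\xi\in\mathcal B$ satisfies $\partial_zh(\xi)=0$, and that the frequency $\nu$ and the eigenvalues $\lambda_i$ of $A$, both computed from $h$ at $\xi$, satisfy*

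$$\Big|\frac{2\pi\mathrm i}{m}(k\cdot\nu+l)+\sum_ij_i\lambda_i\Big|\ge\frac\gamma{(1+|k|)^{\tau'}} \tag{B1}$$

*for all $(k,l)\ne0$ and all integers $j_i\ge0$ with $\sum j_i\le\ell$. Then the transform of $h_0+P$ agrees with $h$ up to order $p$ at all points $(\theta,t,\xi)$, and $\Phi_t(\cdot,\xi)$ is analytic. Symmetries of the data that combine a translation of $(\theta,t)$ with a unitary map of $z$ are preserved.*

The form of the conclusion is modelled on Pöschel's integrability on Cantor sets [14]. Checking the arithmetic conditions only on the final normal form is also a familiar device [6,15]. The step that removes nondegeneracy is (B3). It solves the homological equation in powers of the vector field $X$, so no equilibrium has to be located or continued.

*Proof.* **Parameters.** Put

$$\mu=2p+10,\qquad\ell=2\mu,\qquad K_s=\gamma^{-(3/2)^s}.$$

On homogeneous polynomials of degree $j\le\ell$ in an auxiliary variable $\zeta\in\mathbb C^{2d'}$, with the supremum norm on the unit ball, consider

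$$\mathcal M_{klj}=\frac{2\pi\mathrm i}{m}(k\cdot\nu+l)+(A\zeta)\cdot\partial_\zeta .$$

Its eigenvalues are the numbers in (B1). If $|\nu|+\|A\|\le C\gamma^{-2}$, then (B1) implies

$$\|\mathcal M_{klj}^{-1}\|\le\frac{K_s^{a_1}}{1+|l|}\qquad(|k|\le K_s,\ (k,l)\ne0,\ j\le\ell), \tag{B2}$$

with $a_1$ independent of $s$ and $\gamma$. This follows from a Neumann series for $|l|\ge C'K_s^3$, and from Cramer's rule otherwise. Set

$$Q=20(a_1+d+4),\qquad r_s=K_s^{-Q},\qquad M=Q\mu,$$

and let $\sigma_0=\sigma$ and $\sigma_{s+1}=\sigma_s-3K_s^{-1/2}$. Then $r_{s+1}=r_s^{3/2}$, and $\sigma_s>\sigma/2$ for small $\gamma$. All constants below are independent of $s$ and $\gamma$.

**Induction hypothesis.** We construct real Hamiltonians $h_s+P_s$, smooth in $(\theta,\xi)$, and nested real sets $G_s$, starting from $P_0=P$ and $G_{-1}=\mathcal B$. We require that $h_s$ and $P_s$ extend holomorphically to

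$$\mathcal D_s=\{|\operatorname{Im}\theta|<\sigma_s\}\times G_{s-1}(r_s).$$

On this domain we require $|P_s|\le r_s^\mu$, and that the derivatives of $h_s-h_0$ up to order three are at most $\sum_{i<s}r_i$. This holds for $s=0$.

Write $K=K_s$, $r=r_s$, $r_+=r_{s+1}$, and compute $\nu,X,A$ from $h_s$. Let $G_s$ consist of the points of $G_{s-1}$ where $|X|\le r_+$ and (B2) holds with an extra factor two.

The derivatives of $h_s$ up to order three are $O(K^3)$. On $G_s(r)$ the operators $\mathcal M_{klj}$ thus change by $O(K^4r)$, so (B2) holds there with a factor four. Also,

$$|X|\le CK^3r_+\le r^{14/10}\qquad\text{on }G_s(10r_+).$$

**Homological equation.** Define $c_j(\theta,t,\xi;\zeta)$, homogeneous of degree $j$ in $\zeta$ and of zero mean, by

$$\begin{aligned}(\partial_t+\nu\cdot\partial_\theta)\,c_0&=T_KP_s-\langle P_s\rangle,\\(\partial_t+\nu\cdot\partial_\theta+A\zeta\cdot\partial_\zeta)\,c_j&=-\zeta\cdot\partial_zc_{j-1},\qquad1\le j\le\ell.\end{aligned} \tag{B3}$$

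In each equation $\xi$ is a parameter. Each right side has zero mean and contains only modes $|k|\le K$. By (A1) and (B2), each inversion costs a factor $CK^{a_1+d}\le r^{-1/10}$. Each $z$-derivative costs $C/r$. Hence, on $G_s(r/2)$,

$$|c_j|\le Cr^{\mu-1/10-11j/10}.$$

Now put

$$\chi=\sum_{j=0}^\ell c_j(\theta,t,\xi;X(\xi)),\qquad\mathcal L=\partial_t+\nu\cdot\partial_\theta+X\cdot\partial_z .$$

Since $\mathcal LX=AX$, the equations (B3) telescope to

$$\mathcal L\chi=T_KP_s-\langle P_s\rangle+E,\qquad E=(\zeta\cdot\partial_zc_\ell)\big|_{\zeta=X}.$$

On $G_s(10r_+)$ we obtain

$$|\chi|\le Cr^{\mu-1/10},\qquad|E|\le Cr^{\mu+3(\ell+1)/10}\le Cr^{8\mu/5}.$$

**New error.** Let $\phi^u$ be the Hamiltonian flow of $\chi$ at fixed $t$. By Cauchy's inequality it moves points of $\mathcal D_{s+1}$ by at most $r^{\mu-2}$ for $0\le u\le1$. The transformed Hamiltonian is

$$h_s+P_s\circ\phi^1-\int_0^1(\mathcal L\chi)\circ\phi^u\,du=h_s+\langle P_s\rangle+P_{s+1},$$

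where

$$P_{s+1}=(P_s-T_KP_s)-E+(P_s\circ\phi^1-P_s)-\int_0^1\big((\mathcal L\chi)\circ\phi^u-\mathcal L\chi\big)\,du .$$

After a loss $K^{-1/2}$ of strip width, the first term is $O(r^\mu K^de^{-c\sqrt K})$. The gradients of $P_s$ and $\mathcal L\chi$ along the flow are at most $r^{\mu-2}$, so the last two terms are $O(r^{2\mu-4})$. Since $\mu>8$, we get

$$|P_{s+1}|\le r^{3\mu/2}=r_+^\mu$$

for small $\gamma$. The derivatives of $\langle P_s\rangle$ up to order three are $O(r^{\mu-3})$ on $\mathcal D_{s+1}$, as required.

**Extension.** Choose a smooth real cutoff $\psi(\xi)$, equal to one on $G_s(3r_+)$ and supported in $G_s(5r_+)$, whose derivatives of order $j$ are $O(r_+^{-j})$. On the whole real domain, transform by the time-one flow of $\psi\chi$ and put

$$h_{s+1}=h_s+\psi\langle P_s\rangle .$$

On the real part of $\mathcal D_{s+1}$ this agrees with the step above, which closes the induction.

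We take $\psi$ to be a radial mollification of the indicator function of $G_s(4r_+)$. The solutions of (B3) are unique, so all symmetries are preserved.

**Convergence.** The equation for $\mathcal L\chi$ gives $|\partial_t\chi|\le r^{\mu-1}$. Hence $\psi\chi$, $\psi\partial_t\chi$, and $\psi\langle P_s\rangle$ have $C^{p+2}$ norms

$$O\big(r^{\mu-1-3(p+2)/2}\big)=O(r_s^6).$$

These bounds are summable. The composed transformations and the transformed Hamiltonians therefore stay bounded in $C^{p+1}$ and converge in $C^p$. Likewise $h_s\to h$, with $\|h-h_s\|_{C^p}\le Cr_s^6$.

Let $\xi\in\mathcal B$ be an equilibrium of $h$ that satisfies (B1). Then (B2) holds for $h$ and every $s$. The bound on $h-h_s$ shows that $h_s$ satisfies both conditions in the definition of $G_s$ at $\xi$. Thus $\xi\in G_s$ for all $s$.

By Cauchy's inequality, the derivatives of $P_s$ up to order $p$ at $(\theta,t,\xi)$ are $O(r_s^{\mu-p})$. They vanish in the limit.

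Finally, each step maps $\mathcal D_{s+1}$ holomorphically into $\mathcal D_s$, with summable displacements. By Vitali's theorem, $\Phi_t(\cdot,\xi)$ is holomorphic for $|\operatorname{Im}\theta|<\sigma/2$. ∎

## Appendix C: Proof of Proposition 4

We use the following result [12, Theorem B]. For each Diophantine $\omega$ there are an analytic area-preserving twist map

$$f_2(\theta,J)=\big(\theta+\omega+O(J),\,J+O(J^2)\big)$$

and a sequence $t_i\to0$ with this property. For every $e>1/(1+\tau(\omega))$ and all large $i$, the points with $|J|<t_i$ that lie on no essential invariant curve within $|J|<2t_i$ have area at least $\exp(-t_i^{-e})$.

Along a subsequence, at least half of this area lies on one side $\epsilon J>0$, where $\epsilon=\pm1$. Suspend and normalize $f_2$ as in Appendix A, without the variable $z$. This changes $J$ by $O(J^2)$ and gives a Hamiltonian $Z(J)+V(\theta,t,J)$ with $Z''(0)\ne0$ and $V=O(J^m)$.

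Choose $g>|Z''(0)|$, put $u=\rho-\epsilon J$, and define

$$H=Z+V+\tfrac12gu^2+\rho^{m/2}(\cos m\varphi-1)-\frac\epsilon m\,\partial_\theta V\,\Big(\frac\rho{\epsilon J}\Big)^{m/2}\sin m\varphi .$$

This is analytic in $(\theta,J,x,y)$, because $m$ is even and $J^{m/2}$ divides $V$. It satisfies (A2). Let $f$ be $R^n$ composed with its time-one map.

The coefficients in (6) are $\alpha=Z''(0)+g$, $\beta=-\epsilon g$, and $B=1$. Thus $\alpha g-\beta^2=gZ''(0)\ne0$, and the conditions of Sec. III A hold. The hyperbolic branch lies at $u\approx0$ and $\varphi\approx0$ modulo $2\pi/m$.

In the sector $|\varphi|\le\eta$, $|u|\le\eta\rho$, Hamilton's equations give

$$\begin{aligned}\dot\varphi&=-gu+\tfrac m2\rho^{m/2-1}(1-\cos m\varphi)+O(\rho^{m-1}|\varphi|),\\\dot u&=-m\rho^{m/2}\sin m\varphi+O\big(\rho^{m-1}(|u|+|\varphi|)\big).\end{aligned}$$

The last term of $H$ cancels the forcing $\epsilon\,\partial_\theta V$ at $u=\varphi=0$. For small $\eta$ and $\rho$ it follows that

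$$\frac d{dt}(-u\varphi)\ge c\,\big(u^2+\rho^{m/2}\varphi^2\big).$$

An orbit of $f$ in the sector of half this width stays in the full sector at intermediate times. If the orbit is recurrent, the monotone quantity $u\varphi$ is constant. Hence every 1D-torus in the smaller sector lies in the cylinder $u=\varphi=0$. On this cylinder the motion is generated by $Z+V$.

A loop of such a torus that winds around $\theta$ is an essential curve on a finite cover of the annulus, on which a power of $f_2$ acts minimally. Two such curves are disjoint or equal, so two with the same action coincide. The loop therefore equals both its image under $f_2$ and its translate by one. It is an invariant curve of $f_2$ with the same action.

By Theorem 2 one of these curves lies near $\epsilon J=3t_i/2$. Take any compact set of attained actions between zero and the action of this curve, including both ends. By Birkhoff's theorem the corresponding curves are uniformly Lipschitz graphs. They are ordered by action, and so depend continuously on it. They cover the annulus between the two end curves, except for the regions belonging to the gaps of the compact set. The area of each such region equals the length of its gap.

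The missing actions with $|J|<2t_i$ therefore have outer measure at least $\frac12\exp(-t_i^{-e})$. Since $e>1/(1+\tau(\omega))$ is arbitrary, the proposition follows with $\delta_i=2t_i$. ∎
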